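\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\GI}{\Gamma_{\rm I}}\newcommand{\GII}{\Gamma_{\rm II}}
\newcommand{\Ee}{\mathcal E}\newcommand{\Hh}{\mathcal H}\newcommand{\Dd}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Strong Asymptotics for Multiple Meixner Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain strong asymptotics in the whole complex plane for multiple Meixner polynomials of both kinds. The main result is a saddle point formula whose error constant is absolute: it does not depend on the number of weights, the multi-index, the parameters or the variable. For bounded parameters we deduce formulas with relative error $O(1/|\vec n|)$ off the zeros and in the saturation zone, and we determine the behavior at all turning points.
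\end{abstract}

\section{Introduction}

Polynomials orthogonal on a lattice have at most one zero between two adjacent lattice points. Their limiting zero density is therefore bounded from above, and the real axis splits into a \emph{saturation zone}, where the bound is attained, an \emph{equilibrium zone}, and a \emph{free zone}, where the density vanishes \cite{Ra}. The logarithmic potential $\mathcal P^\lambda(z)=-\int\ln|z-t|\,d\lambda(t)$ of the zero distribution gives the \emph{weak} ($n$th root) asymptotics. \emph{Strong} asymptotics describe the polynomial itself, including its oscillations and its behavior where two zones meet.

Multiple Meixner polynomials of the first and second kind were introduced in \cite{ACV}. Aptekarev and Arves\'u \cite[Theorems 3.1 and 3.2]{AA} found the weak asymptotics of both families for $r=2$ fixed weights and diagonal multi-indices $(n,n)$. Sorokin studied the zero distribution by the saddle point method and potential theory, for two weights in \cite{S1,S2} and for three weights of the second kind in \cite{S3}. The leading term outside the zeros for classes of four-term recurrences is given in \cite{AT}. Strong asymptotics are known for the classical Meixner polynomials \cite{JW,Tu,WW} and for several continuous systems of two weights, such as the Laguerre, Hermite and Jacobi--Pi\~neiro systems \cite{LW,ADTT,KLS}. We know of no earlier strong asymptotics in the whole plane for multiple Meixner polynomials, even for $r=2$.

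Here we treat both kinds, with any number of weights and any multi-index $\vec n$. Theorem~\ref{T1} is the main result. It approximates the polynomial with error $O(1/\Lambda)$, where $\Lambda$ is an explicit local parameter and the implied constant is absolute. Nothing is assumed about the parameters, and the order $1/\Lambda$ is optimal. Now let the parameters stay in a compact range, while $r$ and $\vec n$ remain arbitrary. Theorem~\ref{T2} then gives relative error $O(1/|\vec n|)$ off the zeros, in the saturation zone and at the origin. Theorems~\ref{T3} and~\ref{T4} cover all the remaining points where $\Lambda$ is not large. For fixed weights one finds there Gaussian, Airy and Pearcey integrals and their derivatives.

The paper is organized as follows. Subsection~\ref{s11} fixes notation, and subsections~\ref{s12} and~\ref{s13} represent the two families by contour integrals. In section~\ref{sec2} we select the relevant saddle point, relate it to the spectral curves of \cite{AA}, and construct the contours. The theorems are stated and proved in section~\ref{sec3}.

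Finally, we indicate which ingredients are known. Integral representations of these polynomials appear in \cite{S1,BDFMW}; we include short proofs of the versions that we use. The factorization in Proposition~\ref{P1} is an instance of the factorization of generalized Nevanlinna functions \cite{DLLS,SWW}. For the first kind, the saddle point is, up to an affine change of variable, Biane's subordination function \cite{Bi}. Steepest descent for integrals containing an arbitrary real-rooted polynomial occurs, for example, in \cite{Me,GP}. Our main device is to take as contours the trajectories of the rational factor in the factorization. They depend on the data only through the saddle point, and this makes the estimates uniform.

\subsection{Multiple orthogonal polynomials (type II) and notation}\label{s11}

Let $w_1,\dots,w_r$ be weights on $\NN=\{0,1,\dots\}$, let $\vec n\in\NN^r$, and put $N=|\vec n|=n_1+\dots+n_r\ge1$. We denote by $M$ the monic polynomial of degree $N$ such that
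\begin{equation}\label{orth}
\sum_{x=0}^\infty M(x)\,x^k\,w_i(x)=0,\qquad 0\le k<n_i,\quad 1\le i\le r .
\end{equation}
It is unique for the two systems below \cite{ACV}, which we call case I and case II. In each case we define positive \emph{nodes} $a_1,\dots,a_N$ and put
\[
P(s)=\prod_{j=1}^N(s-a_j),\qquad g(s)=\frac{P'(s)}{P(s)}=\sum_{j=1}^N\frac1{s-a_j}.
\]
Since $M$ is real, \emph{we always assume $\Im x\ge0$}. We write $\CC_+$ for the open upper half-plane and $\RR_-=(-\infty,0]$. Logarithms and powers are principal, and values on $\RR$ are limits from $\CC_+$. Constants $C$, and those implied by $O$, $\lesssim$, $\asymp$, are absolute until subsection~\ref{s32}.

We use the Stirling ratios
\[
\GI(v)=\frac{\Gamma(v)}{\sqrt{2\pi}\,v^{v-1/2}e^{-v}},\qquad
\GII(v)=\frac{\Gamma(v+\frac12)}{\sqrt{2\pi}\,v^{v}e^{-v}} .
\]
The reflection formula gives, for $v\in\CC_+$,
\begin{equation}\label{refl}
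\GI(v)\GI(-v)=(1-e^{2\pi iv})^{-1},\qquad \GII(v)\GII(-v)=(1+e^{2\pi iv})^{-1}.
\end{equation}
Hence both ratios are $1+O(1/\dist(v,\RR_-))$ when this distance is at least $1$, and $1/\GII$ is bounded in $\overline{\CC_+}$.

\subsection{Multiple Meixner polynomials (first kind)}\label{s12}

In case I, $w_i(x)=(\beta)_xc_i^x/x!$ with $\beta>0$ and distinct $c_i\in(0,1)$. The nodes are the numbers $c_i/(1-c_i)$, each repeated $n_i$ times. Put
\[
\Pi(x)=\frac{\Gamma(N+\beta)\Gamma(x+1)}{\Gamma(x+\beta)},\qquad K(s)=P(s)\,s^{-x-1}(1+s)^{x+\beta-1}.
\]
Let $\Hh$ start at $-1$, go once counterclockwise around $0$, and return to $-1$.

\begin{lemma}
For $\Re(x+\beta)>0$,
\begin{equation}\label{rep}
M(x)=\frac{\Pi(x)}{2\pi i}\int_\Hh K(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By the beta integral, the right-hand side is the image of $P$ under the linear map $s^k\mapsto(\beta)_N\,x(x-1)\cdots(x-k+1)/(\beta)_k$. It is thus a monic polynomial $\widetilde M$ of degree $N$. The binomial series gives
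\[
\sum_{x\ge0}\widetilde M(x)\frac{(\beta)_xw^x}{x!}=(\beta)_N(1-w)^{-\beta}P\Big(\frac w{1-w}\Big).
\]
This function vanishes to order $n_i$ at $w=c_i$, which is \eqref{orth}.
\end{proof}

\subsection{Multiple Meixner polynomials (second kind)}\label{s13}

In case II, $w_i(x)=(\beta_i)_xc^x/x!$ with $0<c<1$, $\beta_i>0$ and $\beta_i-\beta_j\notin\mathbb Z$ for $i\neq j$. The nodes are the numbers $\beta_i+k$ with $0\le k<n_i$. Put
\[
\Pi(x)=\Big(\frac c{1-c}\Big)^Nc^{-x}\,\Gamma(x+1),\qquad K(s)=P(s)(1-c)^{-s}\frac{\Gamma(s)}{\Gamma(s+x+1)} .
\]
Let $\Hh$ run from $\infty e^{-3\pi i/4}$ to $\infty e^{3\pi i/4}$, crossing $\RR$ on the positive axis.

\begin{lemma}
With this notation, \eqref{rep} holds in case II for all $x\ne-1,-2,\dots$
\end{lemma}

\begin{proof}
Summation of residues shows that the right-hand side is the image $\widetilde M$ of $P$ under $(s)_k\mapsto(c/(1-c))^{N-k}\,x(x-1)\cdots(x-k+1)$. So $\widetilde M$ is monic of degree $N$, and
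\[
\sum_{x\ge0}\widetilde M(x)\frac{(b)_xc^x}{x!}=\Big(\frac c{1-c}\Big)^N(1-c)^{-b}P(b).
\]
Take $b=\beta_i+k$ and use $(\beta_i+k)_x=(\beta_i)_x(\beta_i+x)_k/(\beta_i)_k$ to get \eqref{orth}.
\end{proof}

\section{Saddle points, spectral curves and descent contours}\label{sec2}

\subsection{Choice of the saddle point}

We handle both cases together with the following notation.
\[
\begin{array}{c|c|c}
 &\text{case I}&\text{case II}\\ \hline
z&x&x+\frac12\\
L&N+\beta&-\ln(1-c)\\
\sigma(s)&s(1+s)&s\\
\varsigma(s)&s(1+s)&s+z\\
A(s)&1/\sigma(s)&s^{-1/2}\\
f(s)-\sum_j\ln(s-a_j)&(x+\beta)\ln(1+s)-x\ln s&Ls+s\ln s-(s+z)\ln(s+z)+z\\
X(s)&\sigma(s)g(s)+\beta s&s\,(e^{g(s)+L}-1)
\end{array}
\]
Primes on $f$ refer to $s$. We have $\partial_zf'=-1/\varsigma$. At a zero of $f'$ we have $X=z$ and $X'=\varsigma f''$.

In $\CC_+$ write $K=e^fAB$ and $\overline{K(\bar s)}=e^fAB^*$. In case I, $B=1$ and $B^*=(s/(1+s))^{2i\Im x}$. In case II, $B=\GI(s)/\GII(s+z)$ and $B^*=B\,\Gamma(s+x+1)/\Gamma(s+\bar x+1)$. Since $|\Gamma(v+it)|$ decreases with $|t|$ for real $v$,
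\begin{equation}\label{B}
|B^*|\le|B|\lesssim1\quad\text{in }\CC_+\qquad(\text{in case II, for }\dist(s,\RR_-)\ge1).
\end{equation}

\begin{proposition}\label{P1}
For each $z\in\overline{\CC_+}$ there is a unique $s_0=s_0(z)\in\overline{\CC_+}$ such that
\begin{equation}\label{fact}
\sigma f'=Qh,\qquad Q(s)=(s-s_0)(s-\bar s_0),
\end{equation}
with $h$ analytic and $\Im h<0$ in $\CC_+$. The function $h$ is the Cauchy transform of a positive measure of mass $L$ on $\RR$. The point $s_0$ depends continuously on $z$, satisfies $X(s_0)=z$, and
\begin{equation}\label{sum}
\sum_j\frac{\sigma(a_j)}{|s_0-a_j|^2}\le L .
\end{equation}
If $s_0\ne0$ is real, then $X'(s_0)\ge0$. Conversely, if $s\neq0$ is real and $X'(s)>0$, then $s_0(X(s))=s$.
\end{proposition}

In particular, for $z\in\CC_+$ the point $s_0$ is the only zero of $f'$ in $\CC_+$, and it is simple.

\begin{proof}
We have $\sigma f'=Ls-T(s)$, where
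\[
T=x-\sum_j(1+a_j)-\sum_j\frac{\sigma(a_j)}{s-a_j}\quad{\rm(I)},\qquad
T=\int_0^1\frac{sz\,dt}{s+tz}-N-\sum_j\frac{\sigma(a_j)}{s-a_j}\quad{\rm(II)}.
\]
In both cases $\Im T>0$ in $\CC_+$ and $T$ is analytic at infinity. For $\eps>0$ put $T_\eps(s)=T(s+i\eps)+i\eps$. Then $T_\eps/L$ maps $\overline{\CC_+}$ into a compact subset of $\CC_+$, so it has a fixed point $s_\eps$. The function $(Ls-T_\eps)/((s-s_\eps)(s-\bar s_\eps))$ is analytic in $\overline{\CC_+}$, vanishes at infinity, and has negative imaginary part on $\RR$, hence in $\CC_+$. The points $s_\eps$ are bounded. Letting $\eps\to0$ along a subsequence gives \eqref{fact} with $h\sim L/s$ at infinity. Thus $h$ is a Cauchy transform of mass $L$. Its atoms at the nodes give \eqref{sum}.

A nonreal $s_0$ is the only zero of $f'$ in $\CC_+$, and a real $s_0$ excludes such zeros. Two different real points $s_0,\tilde s_0$ would give $\tilde h/h=((s-s_0)/(s-\tilde s_0))^2$. This is impossible, because the right-hand side takes negative values in $\CC_+$. So $s_0$ is unique, and the same compactness argument gives continuity.

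If $s_0$ is real, then $(\sigma f')(s_0+iy)/(iy)$ tends, as $y\downarrow0$, to the mass of the measure at $s_0$. This gives $X(s_0)=z$ (in case II, $s_0=0$ forces $z=0$), and $X'(s_0)\ge0$ for $s_0\neq0$. If $X'(s)>0$, each $t\in\CC_+$ near $s$ is a zero of $f'$ for $z=X(t)\in\CC_+$. So $s_0(X(t))=t$, and we let $t\to s$.
\end{proof}

We write $y_0=\Im s_0$, $R_0=|s_0|$, $R_1=|1+s_0|$, and
\[
d=\min(R_0,R_1)\quad{\rm(I)},\qquad d=\min(R_0,|s_0+z|)\quad{\rm(II)}.
\]
If $y_0>0$, then $\sigma f''(s_0)=2iy_0h(s_0)$ has positive real part. If $y_0=0<d$, it is nonnegative. We define $\sqrt{f''(s_0)}=\sqrt{\sigma f''(s_0)}/\sqrt{\sigma(s_0)}$, where $\sqrt\sigma=\sqrt s\sqrt{1+s}$ in case I. The Schwarz--Pick lemma, and its integral along hyperbolic geodesics, give
\begin{equation}\label{har}
|h'(s)|\le\frac{|h(s)|}{\Im s},\qquad \Big|\frac{h(s)}{h(t)}\Big|\ge\frac{\Im s\,\Im t}{|s-\bar t\,|^2},\qquad s,t\in\CC_+ .
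\end{equation}
In case I the function $h$ is rational. With $\alpha=\sum_ja_j|s_0-a_j|^{-2}$,
\begin{equation}\label{hI}
h(s)=\sum_j\frac{\sigma(a_j)}{|s_0-a_j|^2(s-a_j)}+\frac m{s-\bar s_0},\qquad x+\beta=R_1^2\alpha+m(1+s_0).
\end{equation}
Here $m\ge0$ by \eqref{sum}, and the second identity is \eqref{fact} at $s=-1$. In case I we also have
\begin{equation}\label{xb}
x+\beta=(1+s_0)\big(\beta+s_0g(s_0)\big).
\end{equation}

\subsection{The spectral curve and the measure $\lambda$}

The contribution of the saddle point $s_0$ to \eqref{rep} will be
\begin{equation}\label{F}
F(x)=\Pi(x)\,\frac{e^{f(s_0)}A(s_0)}{\sqrt{2\pi f''(s_0)}} .
\end{equation}
To express it through a potential, put $\Sigma=\{z\in\RR:\ y_0>0\}$ and
\[
\phi=\frac{x(1+s_0)}{(x+\beta)s_0}=1+\frac1{s_0+\beta/g(s_0)}\quad{\rm(I)},\qquad
\phi=\frac z{c(s_0+z)}=\frac{1-(1-c)e^{-g(s_0)}}c\quad{\rm(II)}.
\]

\begin{proposition}\label{P2}
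We have $\ln\phi(z)=\int(z-t)^{-1}d\lambda(t)$, where $\lambda$ has mass $N$ and compact support in $[0,\infty)$. Its density lies in $(0,1)$ on $\Sigma$ (equilibrium zone), equals $1$ where $z>0>s_0$ (saturation zone), and vanishes elsewhere (free zone). Let
\[
G=D\exp\int\ln(z-t)\,d\lambda(t),\qquad
D^2=\frac{x(x+\beta)}{L\,\sigma^2f''(s_0)}\quad{\rm(I)},\qquad D^2=\frac c{\sigma f''(s_0)}\quad{\rm(II)},
\]
with $D(\infty)=1$. Then
\begin{equation}\label{FG}
F=G\,\frac{\GI(L)\GI(x)}{\GI(x+\beta)}\quad{\rm(I)},\qquad F=G\,\GII(z)\quad{\rm(II)}.
\end{equation}
\end{proposition}

\begin{proof}
If $y_0>0$, then $\Im g(s_0)<0$, and in case II also $\Im g(s_0)=\arg(s_0+z)-\arg s_0>-\pi$. Hence $\Im\phi<0$. At infinity $s_0\sim x/L$ in case I and $s_0\sim z(1-c)/c$ in case II, and $\phi=1+N/z+\cdots$ is analytic with real coefficients. This gives $\lambda$, with density $|\arg\phi|/\pi$. For real $s_0$, the sign of $\phi$ is that of $z/s_0$; in case I we need this only when $s_0<0$ or $z>0$, and then it follows from \eqref{xb} or from the definition. Moreover
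\begin{equation}\label{Xpp}
X''=\sum_j\frac{2\sigma(a_j)}{(s-a_j)^3}\quad{\rm(I)},\qquad X''=e^{g+L}\Big(sg'^2+\sum_j\frac{2a_j}{(s-a_j)^3}\Big)\quad{\rm(II)}.
\end{equation}
So $X$ is concave on $\RR_-$, with $X(0)=0$ and $X(-\infty)=-\infty$. By Proposition~\ref{P1}, $s_0<0$ for $z<0$. This proves the description of the zones.

Let $\Phi=f(s_0)+x\ln x-(x+\beta)\ln(x+\beta)$ in case I, and $\Phi=f(s_0)+z\ln(z/c)-z$ in case II. Since $f'(s_0)=0$, we have $d\Phi/dz=\ln\phi$. At infinity, $\Phi-N\ln z$ tends to $N-L\ln L$ and to $N\ln((1-c)/c)$, respectively. Substituting in \eqref{F} gives \eqref{FG}.
\end{proof}

\begin{remark}\label{R1}\rm
Fix the weights, let $n_i/n\to q_i$, and put $z=nt$. In the limit, the equations for $\phi$ near infinity become
\[
t=\frac{\sum_iq_i}{\phi-1}-\sum_i\frac{q_i}{c_i\phi-1}\quad{\rm(I)},\qquad
t=s\Big(\frac1{1-c}\prod_i\frac s{s-q_i}-1\Big),\quad\phi=\frac t{c(s+t)}\quad{\rm(II)}.
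\]
For $r=2$ and $q_1=q_2=1$ these are the two spectral curves of \cite{AA}.
\end{remark}

\subsection{Descent contours}

Assume $d>0$. Put $W(s)=\int_{s_0}^sQ/\sigma\,ds$ and $U=\{s\in\CC_+:\Im W<0\}$. Note that $\Im W$ is constant on each real interval on which $\sigma\neq0$. We write $y=\Im s$ and consider the flow
\begin{equation}\label{flow}
\dot s=-i\,\sigma(s)\,\overline{Q(s)} .
\end{equation}
By \eqref{fact}, $\dot W=-i|Q|^2$ and $\frac d{dt}\Re f=|Q|^2\Im h$. So $\Re W$ is constant along the flow, while $\Im W$ and $\Re f$ decrease. The \emph{orbit} of a point of $\CC_+$ is its forward trajectory, stopped when it meets $\RR$.

\begin{lemma}\label{L1}
Let $s_1\in U$ and $\tau=|s_1-s_0|\le d/2$. On the orbit of $s_1$ we have $|s|\gtrsim R_0$. We also have $|1+s|\gtrsim R_1$ in case I, and $|s|\lesssim R_0+y$ in case II. The orbit is of one of two types:
\begin{itemize}
\item \emph{right}: it ends at a point $p\in(0,R_0+\tau]$;
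\item \emph{left}: in case I it ends at a point $p<-1$, and in case II it tends to $\infty e^{3\pi i/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=|s|-R_0$, and $v=|1+s|-R_1$ in case I, $v=\Re(s-s_0)$ in case II. From \eqref{flow},
\begin{align*}
\tfrac d{dt}\ln|s|&=y(R_1^2-|1+s|^2),& \tfrac d{dt}\ln|1+s|&=y(R_0^2-|s|^2)&&{\rm(I)},\\
\tfrac d{dt}\ln|s|&=-2yv,& \tfrac d{dt}\Re s&=y(R_0^2-|s|^2)&&{\rm(II)}.
\end{align*}
Thus $\dot u$ has the sign of $-v$, and $\dot v$ has the sign of $-u$. The sets $\Omega_+=\{u\le0\le v\}$ and $\Omega_-=\{v\le0\le u\}$ are forward invariant. Until the orbit enters one of them, $|u|$ and $|v|$ decrease and so stay at most $\tau$. With $E(t)=t^2-1-2\ln t\ge0$, the first integral is
\[
2\Re W=V-R_0^2E(|s|/R_0),\qquad V=R_1^2E(|1+s|/R_1)\quad{\rm(I)},\qquad V=2v^2\quad{\rm(II)}.
\]
In $\Omega_+$ we have $0\le v\le|s-s_0|\le2R_0$. Since $E(t)\le2(t-1)^2$ for $t\ge1$, it follows that $V\le8R_0^2$. At the moment of entry, $-2\Re W\le R_0^2E(1/2)\le R_0^2$. Hence $E(|s|/R_0)\le9$ afterwards, and $|s|\ge e^{-5}R_0$. In case I the symmetric argument gives $|1+s|\ge e^{-5}R_1$ in $\Omega_-$, and the orbit is bounded. In case II we have $|\Re W|\lesssim R_0^2$, so in $\Omega_-$ the ratio $v/|s|$ tends uniformly to $-1/\sqrt2$ as $|s|/R_0\to\infty$. This proves the bounds.

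The orbit stays away from $s_0$, where $W=0$. It cannot remain bounded for infinite time, since $\Im W$ would then tend to $-\infty$ on a set where $W$ is bounded. So either it tends to infinity in $\Omega_-$, or it reaches a real point $p$ with $\dot y=-\sigma(p)Q(p)\le0$, that is, with $\sigma(p)>0$. Finally, $\Omega_-\setminus\{s_0\}$ does not meet the positive axis, so $u\le\tau$ on a right orbit.
\end{proof}

Call $s_1\in U$ \emph{admissible} if $\tau=|s_1-s_0|\le d/2$,
\begin{equation}\label{adm}
y_0\lesssim\tau\lesssim\Im s_1,\qquad |W(s_1)|\gtrsim\tau^3/|\sigma(s_0)|,
\end{equation}
and, in case II, $\tau$ exceeds a sufficiently large constant. The constants in \eqref{adm} will be absolute in every application. Put
\[
\Ee(s_1)=\big|e^{f(s_1)}A(s_1)\big|\,\big(\tau+|f'(s_1)|^{-1}\big).
\]

\begin{lemma}\label{L2}
If $s_1$ is admissible, the integrals of $K$ over its orbit and over the mirror image of the orbit are $O(\Ee(s_1))$. In case I, suppose that the orbit is left and that $\Re s_0\ge-1$ or $y_0\gtrsim\tau$. Then the same bound holds for the integrals over the two sides of $[p,-1]$, continued analytically in $x$.
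\end{lemma}

\begin{proof}
\emph{1. Size of $f'$.} On the orbit, $|W|\ge|W(s_1)|$. For $|s-s_0|\le\tau$ we have $|W(s)|\lesssim\tau|s-s_0|^2/|\sigma(s_0)|$. Hence $|s-s_0|\gtrsim\tau$ on the orbit, and therefore $y\le|s-\bar s_1|\lesssim|s-s_0|\le|s-\bar s_0|$. By \eqref{fact} and \eqref{har},
\begin{equation}\label{low}
|\sigma f'(s)|\gtrsim y\tau|h(s_1)|\gtrsim\frac y\tau\,|\sigma f'(s_1)|,\qquad \Big|\frac{(\sigma f')'}{\sigma f'}(s)\Big|\lesssim\frac1y .
\end{equation}

\emph{2. Shape of the orbit.} Call $s$ regular if its distance from the zeros of $\sigma Q$ is at least $Cy$, with $C$ large. At a regular point the velocity \eqref{flow} is within $\pi/4$ of the vertical. It points down if $\sigma(\Re s)>0$, and up otherwise. By step 1 and Lemma~\ref{L1}, all points of the orbit with $y\le\eps_1\tau$ are regular, for a small constant $\eps_1$. So the orbit consists of an upper part, on which $y\ge\eps_1\tau$, and possibly a final descent of length $O(\tau)$, on which $\sigma(\Re s)>0$. In case II its distance from $\RR_-$ is thus $\gtrsim\tau$, and \eqref{B} applies. The final descent contributes $O(\tau|e^{f}A(s_1)|)$, since $|A(s)|\lesssim|A(s_1)|$ there.

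The part of the orbit in a strip $Y\le y\le2Y$ has length $O(Y)$. Indeed, the derivative of $\Re W$ along a horizontal or vertical line is a rational function of bounded degree. It vanishes identically for at most one such line, which is vertical. So the orbit meets each of the other lines a bounded number of times. This bounds $\int|dy|$, and with it the length of the regular part. The remaining points project into at most three real intervals of length $O(Y)$, which bounds $\int|d\Re s|$ over them. Summing over dyadic strips, we get $\int y^{-3/2}|ds|\lesssim\tau^{-1/2}$ on the upper part.

\emph{3. Integration by parts.} Let $b=\sigma AB$, or $b=\sigma AB^*$ for the mirror image. By \eqref{B} and Lemma~\ref{L1}, $|b|\lesssim|\sigma A(s_1)|(y/\tau)^{1/2}$ within distance $y/2$ of any point $s$ of the upper part. Cauchy's estimate and \eqref{low} show that $k=b/(\sigma f')$ satisfies
\[
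|k|+y|k'|\lesssim|A(s_1)/f'(s_1)|\,(\tau/y)^{1/2}.
\]
Since $\Re f$ decreases, $\int e^fb\,ds/\sigma=[e^fk]-\int e^fk'\,ds=O(|e^fA/f'|(s_1))$ on the upper part.

\emph{4. The segment $[p,-1]$.} Put $\omega=(1+s)/s\in(0,1)$. On either side of the segment, $K\,ds$ is a unimodular constant times
\[
\omega^{x+\beta-1}(1-\omega)^{-\beta}\prod_j\Big(a_j+\frac1{1-\omega}\Big)\,d\omega .
\]
The factors after the first have nonnegative Taylor coefficients. Termwise integration continues the integral in $x$ and bounds it by $|e^{f(p)}|/\dist(x+\beta,\RR_-)$. Since $1+a_j\le|s_1-a_j|+|1+s_1|$, formula \eqref{hI} gives $|\sigma f'(s_1)|\lesssim\tau(R_1\alpha+m)$. So it suffices to show that $\dist(x+\beta,\RR_-)\gtrsim\tau(R_1\alpha+m)$. We use the second identity in \eqref{hI}. If $\Re s_0\ge-1$, the distance is at least $R_1\max(R_1\alpha,m)$. Otherwise $y_0\gtrsim\tau$; the distance is always at least $my_0$, and it is at least $R_1^2\alpha/2$ when $R_1\alpha\ge2m$.
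\end{proof}

We can now reduce \eqref{rep} to integrals over short segments, in one of two forms:
\begin{align}
2\pi i\,\frac M\Pi&=\int_{s_1}^{s_2}K\,ds-\int_{\bar s_1}^{\bar s_2}K\,ds+O\big(\Ee(s_1)+\Ee(s_2)\big),\label{two}\\
2\pi i\,\frac M\Pi&=\int_{\bar s_1}^{s_1}K\,ds+O\big(\Ee(s_1)\big).\label{one}
\end{align}

\begin{proposition}\label{P3}
{\rm(a)} Let $y_0>0$, and let $s_1,s_2$ be admissible with $|s_j-s_0|\lesssim y_0$. Suppose that they are joined to $s_0$ by arcs in $U$ which leave $s_0$ at angles less than $\pi/4$ with $-i\sqrt{\sigma(s_0)}$ and $i\sqrt{\sigma(s_0)}$, respectively. Then \eqref{two} holds.

In the other parts, let $100y_0\le|s_j-s_0|\le d/100$, with $|s_j-s_0|\ge C$ in case II, and put $\theta_j=\arg(s_j-s_0)$.

{\rm(b)} If $\Re s_0>0$ and $\theta_1\in[70^\circ,110^\circ]$, then \eqref{one} holds.

{\rm(c)} If $\sigma(\Re s_0)<0$, $\theta_1\in[10^\circ,50^\circ]$ and $\theta_2\in[130^\circ,170^\circ]$, then \eqref{two} holds.

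{\rm(d)} In case I, if $\Re s_0<-1$ and $\theta_1\in[70^\circ,110^\circ]$, then $s_1$ is admissible and its orbit is right.
\end{proposition}

\begin{proof}
We deform $\Hh$ into the union of the segments, the orbits, their mirror images and, in case I, the two sides of $[p,-1]$. By Lemma~\ref{L2}, \eqref{two} holds if the orbit of $s_1$ is right and that of $s_2$ is left. Likewise \eqref{one} holds if the orbit of $s_1$ is left.

(a) Near $s_0$ we have $W\sim iy_0(s-s_0)^2/\sigma(s_0)$. So $U$ has two sectors at $s_0$, of opening $\pi/2$, around the directions $\pm i\sqrt{\sigma(s_0)}$. They lie in different components of $U$. Otherwise a Jordan curve in $U\cup\{s_0\}$ would enclose points where $\Im W>0$, contrary to the maximum principle. All right orbits lie in one component, because $\Im W$ is constant on the positive axis, and negative there if such an orbit exists. The same holds for left orbits; in case II use $W\sim s^2/2$ at infinity. For small $t>0$ the point $s_0+it\sqrt{\sigma(s_0)}$ lies in $\Omega_-$, so its orbit is left. Hence the orbits in the other component are right, and those in this component are left.

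In (b)--(d), $W(s_j)=(1+\epsilon_j)(s_j-s_0)^3/(3\sigma(\Re s_0))$ with $|\epsilon_j|<1/10$, while $|W(\Re s_0)|\le2y_0^3/|\sigma(\Re s_0)|$. So the $s_j$ are admissible and $\Im W(s_j)<\Im W(\Re s_0)$. An orbit therefore cannot end on the component of $\{s\in\RR:\sigma(s)\ne0\}$ that contains $\Re s_0$. This proves (b) and (d). In (c), on the line $\Re s=\Re s_0$ we have $\partial_y\Im W=(y_0^2-y^2)\Re(1/\sigma)$ and $\Re\sigma<0$. Hence $\Im W\ge0$ on this line, and neither orbit can cross it.
\end{proof}

\section{Strong asymptotics from the integral representations}\label{sec3}

We proceed in three steps.

1) Where $f$ is nearly quadratic on a large enough disc around $s_0$, we evaluate \eqref{two} and \eqref{one} by Laplace's method.

2) For bounded parameters we determine where this applies. We reach the origin by Cauchy's formula and infinity by the maximum principle.

3) At the remaining points we rescale the same local integrals and pass to the limit.

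\subsection{Asymptotics for arbitrary parameters}

The function $f''$ is rational in $s$. Let $\rho$ be the largest number such that
\[
\rho\le\frac d{100},\qquad|f''(s)-f''(s_0)|\le\frac{|f''(s_0)|}{100}\quad\text{in }\Dd=\{|s-s_0|\le\rho\},
\]
and, in case II, $\rho|f''(s_0)|\le1$. Define
\[
\Lambda=\Lambda(x)=\rho^2|f''(s_0)|,
\]
with $\Lambda=0$ if $d=0$. We continue $f$ and $A$ from $\CC_+$ to $\Dd$. In case II, $\Lambda\le\rho$. In both cases,
\begin{equation}\label{rho}
\rho\gtrsim y_0 .
\end{equation}
Indeed, \eqref{fact} and \eqref{har} give $|f'(s)|\asymp|f''(s_0)||s-s_0|$ for $|s-s_0|\le y_0/2$, so Cauchy's estimate controls $f'''$. Also $d\ge y_0$, and in case II we have $y_0|f''(s_0)|\le-\Im g(s_0)+2\le\pi+2$.

\begin{theorem}\label{T1}
There is an absolute constant $C$ with the following property. Let $M$ be a multiple Meixner polynomial of either kind, with any $r$, any $\vec n$ and any parameters. Let $\Im x\ge0$ and $\Lambda(x)\ge C$, and let $F$ be given by \eqref{F}.

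{\rm(a)} If $y_0\ge\rho/200$, then
\[
M=F+F^*+O(|F|/\Lambda),\qquad F^*=\Pi(x)K(\bar s_0)\Big/\,\overline{\sqrt{2\pi f''(s_0)}}=O(|F|).
\]
For real $x$ this reads $M=2\Re F+O(|F|/\Lambda)$.

In the other parts, let $y_0<\rho/200$.

{\rm(b)} If $\Re s_0>0$, then $M=F\,(1+O(1/\Lambda))$.

{\rm(c)} If $\sigma(\Re s_0)<0$, then
\[
M=(1-e^{2\pi ix})\,F\,\big(1+O(1/\Lambda)\big)+O\big(|F|e^{-\Lambda/C}\big).
\]
The last term can be omitted if $\Re x\le-1/2$.

{\rm(d)} If $\Re s_0<-1$ in case I, then
\[
M=\frac{1-e^{2\pi ix}}{1-e^{2\pi i(x+\beta)}}\,F\,\big(1+O(1/\Lambda)\big).
\]
All implied constants are absolute, and removable singularities are filled in by continuity.
\end{theorem}

\begin{proof}
We use Laplace's method in the following form. Let $b$ be analytic and bounded by a constant in a disc around $s_0$, contained in $\Dd$, of radius $\asymp\rho$. Let $t_\pm$ lie in this disc, with $|t_\pm-s_0|\asymp\rho$ and with $t_\pm-s_0$ within $30^\circ$ of $\pm i/\sqrt{f''(s_0)}$. Then
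\begin{equation}\label{lap}
\frac\Pi{2\pi i}\int_{t_-}^{t_+}e^fAb\,ds=F\,\big(b(s_0)+O(1/\Lambda)\big),\qquad|\Pi|\,\Ee(t_\pm)\lesssim|F|e^{-\Lambda/C}.
\end{equation}
The constants are absolute for the following reason. In the variable $(s-s_0)/\rho$, the function $(f-f(s_0))/\Lambda$ has a second derivative of modulus $1$ at the origin, which varies by at most $1/100$ in the unit disc. Moreover $A/A(s_0)$ is bounded there.

(a) Put $\tau=\min(\rho,y_0/10)$. By \eqref{rho}, $\tau\asymp\rho\asymp y_0$. Follow the two steepest descent arcs of $f$ from $s_0$, in the directions $\mp i/\sqrt{f''(s_0)}$, to points $s_1,s_2$ at distance $\tau$. These directions make angles less than $\pi/4$ with $\mp i\sqrt{\sigma(s_0)}$. Along the arcs $dW=df/h$ has negative imaginary part, so they lie in $U$. Also $|W(s_j)|\asymp y_0\tau^2/|\sigma(s_0)|$. Thus Proposition~\ref{P3}(a) applies. Use \eqref{lap} with $b=B$ for the first integral in \eqref{two}, and with $b=B^*$ for the conjugate of the second. In case II, $B(s_0)=1+O(1/y_0)=1+O(1/\Lambda)$. This proves (a).

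Now let $y_0<\rho/200$ and put $\tau=\rho/2$. By \eqref{fact}, $\Im(\sigma f')\le0$ at both points $\Re s_0\pm\tau$. This forces $|\Im f''(s_0)|\le0.03\,|f''(s_0)|$. Since $\Re(\sigma f''(s_0))\ge0$, the sign of $\Re f''(s_0)$ is that of $\sigma(\Re s_0)$. So $i/\sqrt{f''(s_0)}$ points, to within $2^\circ$, upward in (b), to the left in (c), and downward in (d). In case II,
\[
|\arg(\Re s_0+z)-\arg\Re s_0|=|\Im f'(\Re s_0)|\le2y_0|f''(s_0)|\le1/100 .
\]
Hence, for $s\in\Dd$, the real parts of $s$ and $s+z$ have the same sign and modulus at least $\rho$.

(b) Take $s_1=s_0+i\tau$, and apply \eqref{one} and \eqref{lap}. In case II, $B=1+O(1/\rho)$ in $\Dd$.

(c) In $\Dd$ write
\begin{equation}\label{J}
K=e^fA\,b\,J .
\end{equation}
In case I, $b=1$, while $J=1$ above $\RR$ and $J=e^{2\pi ix}$ below $\RR$. In case II, by \eqref{refl},
\[
b=\frac{\GII(-s-z)}{\GI(-s)}=1+O(1/\rho),\qquad J=e^{2\pi ix}+\frac{1-e^{2\pi ix}}{1-e^{2\pi is}} .
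\]
For $|\Im s|\ge1$, this $J$ differs from that of case I by $O(e^{-2\pi|\Im s|})$. Apply \eqref{two} with $|s_j-s_0|=\tau$, $\theta_1=15^\circ$ and $\theta_2=165^\circ$. On the two segments, $2\pi|\Im s|\ge0.8\rho$ and $\Re(f-f(s_0))\le0.2\Lambda$. As $\Lambda\le\rho$ in case II, we may use the $J$ of case I in both cases, with error $O(|F|e^{-\Lambda/C})$. The integrals of $e^fAb$ over the two segments differ by integrals over $[\bar s_j,s_j]$, which produce an error of the same size. Now \eqref{lap} gives the formula.

Let $\Re x\le-1/2$. The last term is absorbed in the first unless $|x+k|<1/4$ for an integer $k\ge1$. In that event replace $x$ by $x'$ with $|x'+k|\le1/2$. In $\Dd$ this changes $f'$ by $O(1/d)=O(\rho|f''(s_0)|/\Lambda)$, and $f''$ by $O(|f''(s_0)|/\Lambda)$. So the only zero of $f'$ in $\Dd$ moves analytically, by $O(\rho/\Lambda)$. For real $x'$ it is real by symmetry, and $X'>0$ there. It is therefore the point of Proposition~\ref{P1} for real $x'$, and by continuation for $\Im x'\ge0$. All these $x'$ fall under (c), with $\rho(x')\ge\rho/4$ by the Schwarz lemma. The function $(1-e^{2\pi ix'})F(x')$ is analytic and zero-free in $|x'+k|\le1/2$ (in case I use \eqref{xb}), and it is real on the diameter. The maximum principle, applied to the ratio of $M$ to this function, finishes (c).

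(d) Put $\Theta=\beta+\sum_jR_0/|s_0-a_j|$ and $Y=R_1\Theta/R_0$. By \eqref{xb}, $x+\beta=-R_1\Theta(1+\epsilon)$ with $|\epsilon|<10^{-3}$. In particular $\Re x<0$. For $\Re x<0$,
\[
M(x)=\frac{1-e^{2\pi ix}}{1-e^{2\pi i(x+\beta)}}\,\frac{\Pi(x)}{2\pi i}\int_{\Hh'}K\,ds ,
\]
where $\Hh'$ starts and ends at $0$ and goes counterclockwise around $-1$, and $K$ is continued along it from $\CC_+$. To check this, collapse $\Hh$ and $\Hh'$ onto $[-1,0]$ for $-\beta<\Re x<0$, and continue in $x$. In the lower half-plane the continued integrand is $e^{2\pi i\beta}K$.

Take $s_1=s_0+i\tau$. By Proposition~\ref{P3}(d), we can compose $\Hh'$ of $[0,p]$, the orbit of $s_1$, their mirror images and $[s_1,\bar s_1]$. By Lemma~\ref{L2} and \eqref{lap}, only the integral over $[0,p]$ remains to be estimated. Write $e^f=Ps^\beta\omega^{x+\beta}$ with $\omega=(1+s)/s$. For $0<s\le R_0+\tau$ we have $|s-a_j|\le|s_0-a_j|+\tau$. Hence
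\[
|P(s)s^\beta|\le|P(s_0)s_0^\beta|\,e^{\tau\Theta/R_0},\qquad
\ln|\omega(s_0)^{x+\beta}|=\Re\int_0^1\frac{x+\beta}{s_0+t}\,dt\ge0.9\,Y .
\]
Also $\int_0^p|\omega^{x+\beta}|\,ds/\sigma\le1/|\Re(x+\beta)|$. So $\int_0^p|K|\,ds\lesssim|e^{f(s_0)}|e^{-Y/2}/(R_0Y)$. Finally, $X'=\beta+sg-(1+s)\sum_ja_j(s-a_j)^{-2}$ gives $|\sigma f''(s_0)|\le2\Theta$. Therefore $\Lambda\le Y$ and $|F/\Pi|\gtrsim|e^{f(s_0)}|/(R_0\sqrt Y)$. The relative contribution of $[0,p]$ is thus $O(e^{-\Lambda/2})$.
\end{proof}

\subsection{Asymptotics outside the equilibrium zone}\label{s32}

From now on we fix $\delta>0$ and assume
\begin{equation}\label{bd}
\delta\le c,\,c_i\le1-\delta,\qquad\delta\le\beta,\,\beta_i\le1/\delta .
\end{equation}
The number $r$ and the multi-index remain arbitrary. We also fix $\eps>0$ and take $N$ large. Constants may depend on $\delta$ and $\eps$. The natural scale of $s$ is $\nu=1$ in case I and $\nu=N$ in case II.

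\begin{lemma}\label{L3}
{\rm(i)} $X'$ has exactly one negative zero $s_-$. In case II it also has exactly one zero $s_+>\max_ja_j$. We have $|s_\pm|\asymp\nu$, $|X''(s_\pm)|\asymp N/\nu^2$ and $e_\pm:=X(s_\pm)\asymp N$. The saturation zone is $(0,e_-]$, and in case II, $\Sigma=(e_-,e_+)$.

{\rm(ii)} Let $\eps N\le|z|\le N/\eps$. Then $d\asymp|s_0|\asymp\nu$ and $\Lambda\gtrsim N(y_0/\nu)^4$. In case II, $\Lambda\gtrsim N^{-1/2}\min_\pm|z-e_\pm|^{3/2}$. In case I, $\Lambda\gtrsim N^{-1/2}|z-e_-|^{3/2}$ if $\Re s_0<0$.

{\rm(iii)} If in addition $\dist(z,\Sigma)\ge\eps N$, then $\rho\asymp\nu$, $\Lambda\asymp N$ and $|s_0'(z)|\asymp\nu/N$.
\end{lemma}

\begin{proof}
(i) In case I, $X(-1)=-\beta$ and $X(0)=0$. On bounded parts of $\RR_-$ we have $-X''\asymp N$ and $|X'|\lesssim N$. This gives the claim.

In case II let $a=\max_ja_j$. We first show that
\begin{equation}\label{far}
\dist(s_0,[0,a])\gtrsim N\qquad\text{for all }z\in\overline{\CC_+}.
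\end{equation}
Put $R=\max(R_0,a)$. By \eqref{fact}, $|f'(iR)|\le4L$, whereas $-\Im f'(iR)\ge N/(2R)-\pi/2$. So $R\gtrsim N$. If \eqref{far} failed, then along some sequence we would have $a\asymp N\to\infty$ and $s_0/a\to t_0\in[0,1]$. The nodes include $a,a-1,\dots$, down to a number at most $1/\delta$. So \eqref{sum} and Fatou's lemma would make $\int_0^1t(t-t_0)^{-2}dt$ finite, which is false.

By \eqref{far} and Proposition~\ref{P1}, $X'\le0$ on $(-N/C,0)$ and on $(a,a+N/C)$. Also $X'>0$ for real $|s|\ge CN$. By \eqref{Xpp}, $X''$ has the sign of $s$ off $[0,a]$, and $|X''|\asymp1/N$ at real points at distance $\asymp N$ from $[0,a]$. This gives $s_\pm$, and $e_-\ge X(s_-)-X(s_-/2)\gtrsim N$. By Proposition~\ref{P1}, the real values of $s_0$ fill exactly $(-\infty,s_-]\cup[s_+,\infty)$, and (i) follows.

(ii) For $|s|\ge C\nu$ we have $\sigma f'=Ls+O(N)$, and $L\nu\asymp N$. So $|s_0|\lesssim\nu$. In case I, \eqref{sum} keeps $s_0$ away from $0$, and \eqref{xb} keeps it away from $-1$. In case II, use \eqref{far} and $s_0+z=s_0e^{g(s_0)+L}$. Thus $d\asymp\nu$. Next, $|h(iC\nu)|\asymp L/\nu$, so \eqref{har} gives
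\begin{equation}\label{hlow}
|h(s)|\gtrsim Ly/\nu^2\qquad\text{for }|s|\lesssim\nu .
\end{equation}
Put $\theta=\nu|X'(s_0)|/N\asymp\nu^2|f''(s_0)|/N$. Then $\theta\gtrsim(y_0/\nu)^2$, and \eqref{rho} gives the first bound on $\Lambda$.

Suppose that $s_0$ is at distance $\gtrsim\nu$ from the nodes. Then $|f'''|\lesssim N/\nu^3$ within distance $\nu/C$ of $s_0$, and $\theta\lesssim1$. Hence
\begin{equation}\label{theta}
\rho\gtrsim\theta\nu,\qquad\Lambda\gtrsim N\theta^3 .
\end{equation}
This applies in case II, and in case I if $\Re s_0<0$. In these situations, if $\theta$ is small, then so are $y_0/\nu$ and $\nu X'(\Re s_0)/N$. So $s_0$ is close to $s_\pm$, and there $\theta\asymp|s_0-s_\pm|/\nu\asymp|(z-e_\pm)/N|^{1/2}$. This proves (ii).

(iii) In case II we have just seen that $\theta\asymp1$. In case I, $s_0$ extends by reflection to the disc of radius $\eps N$ around $z$. It is bounded there, and univalent because $X(s_0(z))=z$. Cauchy's estimate gives $|s_0'(z)|\lesssim1/N$, while \eqref{sum} gives $|X'(s_0)|\le2L$. So $\theta\asymp1$. By Koebe's one-quarter theorem, $s_0$ is at distance $\gtrsim1$ from the nodes. In both cases we conclude by \eqref{theta}.
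\end{proof}

To describe the saturation zone together with the origin, put
\begin{align*}
S(x)&=\Gamma(L)\,e^{x+\beta}P(s_0)\,(-s_0)^{-x-1/2}\big(\beta+s_0g(s_0)\big)^{1/2-x-\beta}X'(s_0)^{-1/2}&&{\rm(I)},\\
S(x)&=\sqrt{2\pi}\,\Big(\frac c{1-c}\Big)^Nc^{-x}P(s_0)\,e^{z-s_0g(s_0)}(-s_0-z)^{-z}\big(s_0f''(s_0)\big)^{-1/2}&&{\rm(II)}.
\end{align*}
This function is real for $z<e_-$. By reflection it is analytic and zero-free in $|z|<e_-$. Let $\widetilde F=F\,\GI(x+\beta)$ in case I and $\widetilde F=F$ in case II. From $\Gamma(-x)\Gamma(x+1)(1-e^{2\pi ix})=2\pi ie^{\pi ix}$ we get
\begin{equation}\label{SF}
S(x)/\Gamma(-x)=(1-e^{2\pi ix})\,\widetilde F(x).
\end{equation}

\begin{theorem}\label{T2}
Under \eqref{bd}, for both kinds and uniformly in $r$ and $\vec n$,
\begin{align}
M(x)&=G(x)\Big(1+O\Big(\frac1N\Big)\Big),&&\dist(z,\supp\lambda)\ge\eps N,\label{out}\\
M(x)&=\frac{S(x)}{\Gamma(-x)}\Big(1+O\Big(\frac1N+\frac{e^{-N/C}}{\dist(x,\NN)}\Big)\Big),&&|z|\le e_--\eps N .\label{sat}
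\end{align}
\end{theorem}

Since $|D|\asymp1$ in \eqref{out}, we get $\ln|M(x)|=-\mathcal P^\lambda(z)+O(1)$ there. With Remark~\ref{R1}, this contains the $n$th root asymptotics of \cite{AA}.

\begin{proof}
We may assume that $\eps$ is small in terms of $\delta$. First let $\eps N\le|z|\le N/\eps$. In both formulas $\dist(z,\Sigma)\ge\eps N$, so Lemma~\ref{L3}(iii) applies.

If $\Im z\le\eps'N$ with $\eps'$ small, then $s_0$ is close to the real point $s_0(\Re z)$, and $y_0<\rho/200$. We use Theorem~\ref{T1}(b) over the positive part of the free zone, and (c) over the saturation zone. Over the negative axis we use (d) in case I and (c) in case II. Both claims follow from \eqref{refl}, \eqref{FG} and \eqref{SF}.

If $\Im z\ge\eps'N$, then $e^{2\pi ix}$ is exponentially small. So is $F^*/F$ in part (a), where $y_0\gtrsim\nu$. In case I this is clear from the formula for $B^*$. In case II, integrate $\partial_t\ln|\Gamma(v+it)|=-\sum_{k\ge0}t/((v+k)^2+t^2)$ from $|\Im x-y_0|$ to $\Im x+y_0$. Thus $M=F(1+O(1/N))$, and both claims follow again.

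The function $M/G$ extends analytically to $|z|\ge N/\eps$, including infinity. The maximum principle completes the proof of \eqref{out}.

It remains to prove \eqref{sat} for $|z|\le\eps N$. Let $k_0=\lfloor3\eps N\rfloor$. The function $M\Gamma(-x)/S$ is $1+O(1/N)$ on the circle $|x|=k_0+\frac12$. Inside it has at most simple poles at $k=0,\dots,k_0$, with residues of modulus $|M(k)/\widetilde F(k)|/2\pi$. By Cauchy's formula it suffices to show that these residues are $O(e^{-N/C})$. In the rest of the proof the constants depend only on $\delta$.

In case I, $M(k)/\Pi(k)$ is the coefficient of $s^k$ in $P(s)(1+s)^{k+\beta-1}$. It is therefore $O(3^k|P(-1/2)|)$. By \eqref{xb}, $1+s_0\asymp(k+\beta)/N$, so
\[
|\widetilde F(k)/\Pi(k)|\ge|P(-3/4)|\,e^{-CN\eps\ln(1/\eps)}.
\]
Since $|P(-1/2)/P(-3/4)|\le e^{-N/C}$, this suffices for small $\eps$.

In case II, the residue sum gives $|M(k)/\Pi(k)|\le2^k|P(-k)|/k!$. Put $\psi(s)=\ln|P(s)|+Ls$. Then $\Re f(s_0)=\psi(s_0)-\int_0^z\ln|s_0+t|\,dt$, and hence
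\[
|M(k)/F(k)|\le\exp\big(\psi(-k)-\psi(s_0)+CN\eps\ln(1/\eps)\big).
\]
Here $-s_0\asymp N$, $\psi'(s_0)=\ln(1+z/s_0)<0$, and $\psi''\le-1/(CN)$ on $[s_0,0]$. So $\psi(-k)-\psi(s_0)\le-N/C$, which again suffices.
\end{proof}

\subsection{Asymptotics at the turning points}

Let $(s_*,e)$ be $(s_-,e_-)$, or $(s_+,e_+)$ in case II. Let $\varsigma_*$ be the value of $\varsigma(s_*)$ at $z=e$. Put
\[
\ell=\Big(\frac{2\varsigma_*}{X''(s_*)}\Big)^{1/3}\asymp\nu N^{-1/3},\qquad z=e+\frac{\varsigma_*\,\xi}\ell,\qquad Z(x)=\ell\,\Pi(x)\,e^{f(s_*)}A(s_*),
\]
where $f$ is taken at this value of $z$.

\begin{theorem}\label{T3}
Under \eqref{bd}, uniformly in $r$, in $\vec n$ and in bounded $\xi$ with $\Im z\ge0$,
\begin{align*}
M/Z&=e^{\pi ix}\big(\sin\pi x\,\operatorname{Bi}(\xi)-\cos\pi x\,\operatorname{Ai}(\xi)\big)+O(N^{-1/3})&&\text{at }e_-\text{ (both kinds)},\\
M/Z&=\operatorname{Ai}(\xi)+O(N^{-1/3})&&\text{at }e_+\text{ (second kind)}.
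\end{align*}
\end{theorem}

\begin{proof}
The critical point $s_*$ of $X$ is simple. So for $\Im z>0$ the function $f'$ has a zero in $\CC_+$ within $O(\ell)$ of $s_*$. Thus $s_0=s_*+O(\ell)$, and by continuity this also holds for real $z$. At $z=e$ we have $f'''(s_*)=X''(s_*)/\varsigma_*$. Taylor's formula gives
\[
f(s_*+\ell\zeta)-f(s_*)=\zeta^3/3-\xi\zeta+O\big(N^{-1/3}(1+|\zeta|^4)\big),\qquad|\zeta|\le N^{1/12}.
\]
Apply Proposition~\ref{P3} to the points $s_*+\ell N^{1/12}e^{i\theta}$. At $e_+$ take $\theta=75^\circ$ in \eqref{one}, and deform the segment into two radii. This gives Airy's integral.

At $e_-$ take $\theta=45^\circ$ and $165^\circ$ in \eqref{two}, and use \eqref{J}. In case II, on the segments we have $|\Im s|\gtrsim N^{3/4}$ and $f-f(s_*)=O(N^{1/4})$. So $J$ may again be replaced by $1$ and by $e^{2\pi ix}$. After deformation into radii, the two integrals contribute $(-\operatorname{Ai}+i\operatorname{Bi})/2$ and $e^{2\pi ix}(-\operatorname{Ai}-i\operatorname{Bi})/2$. On all the radii $\Re\zeta^3=-|\zeta|^3/\sqrt2$. Hence the errors are $O(N^{-1/3})$, and the terms $\Ee$ are negligible.
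\end{proof}

\begin{remark}\rm
The order $1/\Lambda$ in Theorem~\ref{T1} is optimal. At $e_+$, fix a large $\xi>0$ and let $N\to\infty$. Then $\Lambda$ tends to a constant multiple of $\xi^{3/2}$, while $M/F$ tends to $2\sqrt\pi\,\xi^{1/4}e^{2\xi^{3/2}/3}\operatorname{Ai}(\xi)=1-\frac5{48}\xi^{-3/2}+\cdots$.
\end{remark}

By Lemma~\ref{L3}(ii), Theorems~\ref{T1}--\ref{T3} cover the whole plane for the second kind. For the first kind, $\Sigma$ may have several components. These may touch, and they may shrink if some $n_i=o(N)$. The last theorem includes all these situations.

\begin{theorem}\label{T4}
Consider polynomials of the first kind that satisfy \eqref{bd}, with $N\to\infty$. Let $\eps N\le|x_N|\le N/\eps$, and let $\Lambda(x_N)$ be bounded. Along a subsequence, either $x_N=e_-+O(N^{1/3})$, or the following holds. There are positive numbers $C_N,w_N,\kappa_N$, with $N^{1/4}\lesssim\kappa_N\lesssim N^{1/2}$ and $\Im x_N=O(\kappa_N)$, such that
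\[
C_N\,w_N^{\,x}\,\frac{M(x)}{\Pi(x)}\to\mathcal I(\xi)\not\equiv0,\qquad x=\Re x_N+\kappa_N\xi,
\]
locally uniformly in $\xi\in\CC$. For real $\xi$,
\begin{equation}\label{I}
\mathcal I(\xi)=\lim_{R\to\infty}\frac1{2\pi i}\int_{-iR}^{iR}\Psi(\zeta)e^{-\xi\zeta}\,d\zeta,
\end{equation}
where $\Psi$ is a real entire function with only real zeros.

If the weights are fixed, then $\Psi=\pm(\zeta-\zeta_0)^ke^{q(\zeta)}$, where $q$ is a real polynomial of degree $2$, $3$ or $4$. If moreover all $n_i\to\infty$, then $k=0$ and $\deg q\ge3$, so that $\mathcal I$ is an Airy or a Pearcey integral.
\end{theorem}

\begin{proof}
By Lemma~\ref{L3}(ii), the first alternative holds if $\Re s_0(x_N)<0$. So let $s_*=\Re s_0(x_N)\ge0$. The same lemma gives $y_0\lesssim N^{-1/4}$ and $s_*\asymp1$.

\emph{1. The scale.} Let $\ell$ be the least positive number such that $\ell\ge y_0$ and $\ell^3|h(s_*+i\ell)|\ge1$. This product either equals $1$ or, if $\ell=y_0$, is $O(\Lambda)$ by \eqref{rho}. From \eqref{hlow} and $|h|\le L/y$ we get $N^{-1/2}\lesssim\ell\lesssim N^{-1/4}$. By \eqref{hI}, $m\le2\ell|h(s_*+i\ell)|$, so $\Im x_N=my_0=O(1/\ell)$. Put $\kappa_N=\sigma(s_*)/\ell$ and $w_N=s_*/(1+s_*)$.

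By \eqref{har}, along a subsequence $\ell^3h(s_*+\ell\zeta)/\sigma(s_*)\to H(\zeta)\not\equiv0$ in $\CC_+$, with $\Im H\le0$. We may also assume $y_0/\ell\to\eta\le1$ and $\Im x_N/\kappa_N\to\gamma\ge0$. Then, for $x=\Re x_N+\kappa_N\xi$,
\begin{equation}\label{chi}
\ell f'(s_*+\ell\zeta)\to\chi(\zeta)-\xi,\qquad\chi=(\zeta^2+\eta^2)H+i\gamma .
\end{equation}
Again by \eqref{har}, $|\chi|\lesssim(1+|\zeta|)^4/\Im\zeta$, and $|\chi(iR)|\gtrsim R$ for large $R$.

\emph{2. The function $\Psi$.} Put $\Psi_N(\zeta)=K(s_*+\ell\zeta)/|K(s_*+i\ell)|$, with $K$ taken at $x=\Re x_N$. On bounded sets $|\Psi_N'/\Psi_N|\lesssim1/|\Im\zeta|$, so $\ln|\Psi_N|\le C+C\big|\ln|\Im\zeta|\big|$. Since $\ln|\Psi_N|$ is subharmonic, the $\Psi_N$ are locally bounded. Along a subsequence they converge to a real entire function $\Psi$ with $|\Psi(i)|=1$ and $\Psi'/\Psi=\chi$ in $\CC_+$.

For $R\ge1$ we have $\Im\chi(iR)\ge0$, and so $|\Psi(iR)|\le1$. Let $R$ be large. By \eqref{har}, $\chi/\chi(iR)$ is close to $1$ within distance $R/C$ of $iR$. Move this distance from $iR$ in the direction of $-\overline{\chi(iR)}$, to a point $\zeta_R$. At distance $t$ along this segment, $|\Psi|\le e^{-Rt/C}$.

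\emph{3. The saddle point stays close.} We claim that $s_0(x)=s_*+O(\ell)$ for bounded $\xi$ with $\Im\xi\ge0$. Otherwise, along a sequence, the factor $Q$ in \eqref{fact} for this $x$ would satisfy $Q(s_*+\ell\zeta)/Q(s_*)\to1$. By \eqref{chi}, $\Im\chi$ would then be bounded above in $\CC_+$. But either $H$ is a real constant and $\chi$ is quadratic, or $-\Im H(iR)\gtrsim1/R$ by Harnack's inequality and $\Im\chi(iR)\to\infty$. This proves the claim.

\emph{4. The limit.} We may now apply \eqref{one} with $s_1=s_*+\ell\zeta_R$. For a suitable $C_N$, the functions $\ell C_Nw_N^xK(s_*+\ell\zeta)$ converge to $\Psi(\zeta)e^{-\xi\zeta}$. Hence
\[
\limsup_{N\to\infty}\Big|C_Nw_N^x\frac{M(x)}{\Pi(x)}-\frac1{2\pi i}\int_{\bar\zeta_R}^{\zeta_R}\Psi e^{-\xi\zeta}d\zeta\Big|\lesssim e^{-R^2/C},
\]
uniformly for bounded $\xi$; for $\Im\xi<0$ use symmetry. Letting $R\to\infty$ proves the convergence. For real $\xi$ the integral over $[iR,\zeta_R]$ is $O(1/R)$, which gives \eqref{I} locally uniformly. Thus $2\pi\mathcal I$ is the distributional Fourier transform of the bounded nonzero function $\Psi(iy)$, and $\mathcal I\not\equiv0$.

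\emph{5. Fixed weights.} Now at most one distinct node is within $o(1)$ of $s_*$. By Hurwitz's theorem, $\Psi=\pm(\zeta-\zeta_0)^ke^q$ with $q$ real entire, where $k=0$ or $k$ is the eventual value of some $n_i$. The upper bound for $\chi$ and the subharmonicity of $\ln|q'|$ show that $q$ is a polynomial. Since $R\lesssim|\chi(iR)|\lesssim R^3$, its degree is $2$, $3$ or $4$. If $k=0$ and $\deg q=2$, then $\ell^2f''(s_*+\ell\zeta)$ tends to a nonzero constant locally uniformly in $\CC$. This would give $\rho/\ell\to\infty$ and $\Lambda(x_N)\to\infty$, which is excluded.
\end{proof}

\section{Conclusions and future directions}

The $n$th root asymptotics of \cite{AA} have been replaced by strong asymptotics for both kinds of multiple Meixner polynomials, with any number of weights and any multi-index. Theorem~\ref{T1} needs no assumption on the parameters. Under \eqref{bd}, and in particular for every fixed system of weights, Theorems~\ref{T1}--\ref{T4} leave no point of the plane uncovered.

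We have not computed the absolute constant in Theorem~\ref{T1}, and we have not classified the turning points when \eqref{bd} fails. If $\beta$ grows like $N$, for example, the saturation zone can disappear. It would also be natural to try the flow \eqref{flow} on the multiple Kravchuk and Hahn polynomials, using the integral representations in \cite{BDFMW}.

\begin{thebibliography}{99}
\bibitem{AA} A. Aptekarev, J. Arves\'u, Asymptotics for multiple Meixner polynomials, \emph{J. Math. Anal. Appl.} 411 (2014), 485--505; arXiv:1207.0463.
\bibitem{ADTT} A. I. Aptekarev, S. Yu. Dobrokhotov, D. N. Tulyakov, A. V. Tsvetkova, Plancherel--Rotach type asymptotic formulae for multiple orthogonal Hermite polynomials and recurrence relations, \emph{Izv. Math.} 86 (2022), 32--91.
\bibitem{AT} A. I. Aptekarev, D. N. Tulyakov, The leading term of the Plancherel--Rotach asymptotic formula for solutions of recurrence relations, \emph{Mat. Sb.} 205:12 (2014), 17--40.
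\bibitem{ACV} J. Arves\'u, J. Coussement, W. Van Assche, Some discrete multiple orthogonal polynomials, \emph{J. Comput. Appl. Math.} 153 (2003), 19--45.
\bibitem{Bi} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.
\bibitem{BDFMW} A. Branquinho, J. E. F. D\'iaz, A. Foulqui\'e-Moreno, M. Ma\~nas, T. Wolfs, Classical discrete multiple orthogonal polynomials: hypergeometric and integral representations, arXiv:2409.16254.
\bibitem{DLLS} A. Dijksma, H. Langer, A. Luger, Yu. Shondin, A factorization result for generalized Nevanlinna functions of the class $\mathcal N_\kappa$, \emph{Integral Equations Operator Theory} 36 (2000), 121--125.
\bibitem{GP} V. Gorin, G. Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, arXiv:1301.0634.
\bibitem{JW} X.-S. Jin, R. Wong, Uniform asymptotic expansions for Meixner polynomials, \emph{Constr. Approx.} 14 (1998), 113--150.
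\bibitem{KLS} S. Kalmykov, V. Lysov, V. Shukla, Strong asymptotics for Jacobi--Pi\~neiro orthogonal polynomials, arXiv:2608.20594.
\bibitem{LW} V. Lysov, F. Wielonsky, Strong asymptotics for multiple Laguerre polynomials, \emph{Constr. Approx.} 28 (2008), 61--111.
\bibitem{Me} A. Metcalfe, Universality properties of Gelfand--Tsetlin patterns, arXiv:1105.1272.
\bibitem{Ra} E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, \emph{Sb. Math.} 187 (1996), 1213--1228.
\bibitem{SWW} H. de Snoo, H. Winkler, M. Wojtylak, Global and local behavior of zeros of nonpositive type, arXiv:1306.1117.
\bibitem{S1} V. N. Sorokin, On multiple orthogonal polynomials for discrete Meixner measures, \emph{Sb. Math.} 201 (2010), 1539--1561.
\bibitem{S2} V. N. Sorokin, On asymptotic regimes for the multiple Meixner polynomials, \emph{Keldysh Institute Preprints} (2016), no.~46.
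\bibitem{S3} V. N. Sorokin, On multiple orthogonal polynomials for three Meixner measures, \emph{Trudy Mat. Inst. Steklova} 298 (2017), 315--337.
\bibitem{Tu} D. N. Tulyakov, Plancherel--Rotach type asymptotics for solutions of linear recurrence relations with rational coefficients, \emph{Sb. Math.} 201 (2010), 1355--1402.
\bibitem{WW} X.-S. Wang, R. Wong, Global asymptotics of the Meixner polynomials, \emph{Asymptot. Anal.} 75 (2011), 211--231.
\end{thebibliography}
\end{document}
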